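\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A Short Proof of Chaatit's Theorem on the\\ Unit Spheres of Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chaatit's theorem: the unit sphere of a Banach lattice with a weak unit is uniformly homeomorphic to the sphere of an $L_1$-space exactly when the lattice does not contain $\ell_\infty^n$'s uniformly. The proof needs no convexification, uniform convexity, uniform smoothness, compactness or interpolation, and it gives explicit H\"older estimates.
\end{abstract}

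\section{Introduction}

Odell and Schlumprecht \cite{OS} showed that, for a space $X$ with an unconditional basis, uniform copies of $\ell_\infty^n$ are the only obstruction to a uniform homeomorphism between the unit spheres $S(X)$ and $S(\ell_1)$. Chaatit \cite{C} carried this over to Banach lattices. We give a new proof of Chaatit's theorem, stated below as Theorem~\ref{main}. The same argument yields the separable case (Corollary~\ref{sep}) and the two quantitative results of \cite{C} (Theorem~\ref{quant}).

The proofs in \cite{OS} and \cite{C} first renorm $X$ to have $q$-concavity constant one, and so do we. They then pass to the $2$-convexification, compare its sphere with $S(X)$, and invoke the theorem that it is uniformly convex and uniformly smooth. On that space an entropy functional is maximized. The maximizer is shown to exist, to be unique, to depend uniformly continuously on the data, and to invert the map
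\[
G(x)=|x^*|\,x,\qquad x^*\text{ a norming functional of }x .
\]
Kalton (as reported in \cite{C,OS}) and Daher \cite{D} found another approach, through complex interpolation of uniformly convex spaces; see \cite{FF} for recent H\"older estimates by that method. Raynaud \cite{Ra} reproved the result in his study of ultrapowers of K\"othe spaces. A general reference is \cite[Chapter~9]{BL}.

We work with $G$ on the renormed lattice itself, which need not be smooth, strictly convex or reflexive. Concavity is used once, in Lemma~\ref{key}, to place $\|bx\|$ between the $L_1$ and $L_q$ norms of $b$ for the density $|G(x)|$. Three choices of test function then show that $G$ is H\"older, that its inverse is H\"older, and that it is onto. For the other implication \cite{OS} and \cite{C} quote a theorem of Enflo \cite{E}, and we include a short proof of what is needed. Thus the only quoted results of Banach space theory in the proof of Theorem~\ref{main} are the textbook facts (A) and (B) below, both of which \cite{C} also uses.

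The map $G$ is not new. It comes from Lozanovskii's factorization \cite{Lo}, and the entropy functional comes from Gillespie's treatment of that factorization \cite{G}. For unconditional bases, Odell and Schlumprecht remark after their proof that the homeomorphism they obtain through the convexification is the entropy map of $X$ itself. Inequality (\ref{sandwich}) is a change of density of a known type (compare \cite{Re}), and we derive it by perturbing at a norming functional, in the manner of Pisier \cite{P}. That almost maximizers are almost critical points is familiar from \cite{Ek}. The proof of Proposition~\ref{enflo} adapts the Fourier argument of Mendel and Naor \cite[Proposition~3.1]{MN}; tori are placed on spheres in a similar way in \cite{CHX}, following Naor. Our contribution is the direct passage from (\ref{sandwich}) to the homeomorphism, in Propositions~\ref{holder} and~\ref{onto}.

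\medskip
\noindent\textbf{Notation.}
Lattices are real, and $\sgn 0=0$. A space $X$ \emph{contains $\ell_\infty^n$'s uniformly} if for some $K$ every $\ell_\infty^n$ is $K$-isomorphic to a subspace of $X$. A Banach lattice $X$ is \emph{$q$-concave} if there is $M<\infty$ such that
\[
\Big(\sum_i\|x_i\|^q\Big)^{1/q}\le M\,\Big\|\Big(\sum_i|x_i|^q\Big)^{1/q}\Big\|
\]
for all finite families in $X$. The least such $M$ is $M_q(X)$. It does not increase with $q$ \cite[1.d.5]{LT}, so we always take $q\ge2$.

By a \emph{function lattice} on a probability space $(\Omega,\Sigma,\mu)$ we mean an order ideal $X$ of $L_1(\mu)$ containing $L_\infty(\mu)$, with a complete lattice norm $\|\cdot\|\ge\|\cdot\|_1$, such that every $x^*\in X^*$ is integration against a measurable function, also written $x^*$. All integrals are with respect to $\mu$. Changing the signs of $y$ shows that $\int|x^*||y|\le\|x^*\|\|y\|$. We use the following facts.

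\begin{itemize}
\item[(A)] A Banach lattice which does not contain $\ell_\infty^n$'s uniformly is $q$-concave for some $q<\infty$ \cite[1.f.12 and 1.f.7]{LT}.
\item[(B)] A Banach lattice in which no disjoint sequence is equivalent to the unit vector basis of $c_0$ is order continuous \cite[1.a.5--1.a.8]{LT}. If it also has a weak unit, it is order isometric to a function lattice \cite[1.b.14]{LT}.
\end{itemize}

The first hypothesis in (B) clearly holds for $q$-concave lattices, $q<\infty$, and for uniformly convex ones. Separable lattices have weak units \cite[p.~9]{LT}. Finally, for nonzero vectors in any normed space,
\begin{equation}\label{radial}
\Big\|\frac u{\|u\|}-\frac v{\|v\|}\Big\|\le\frac{2\|u-v\|}{\|u\|}.
\end{equation}

\section{The main result}

\begin{thm}[Chaatit]\label{main}
For an infinite dimensional Banach lattice $X$ with a weak unit, the following are equivalent.
\begin{itemize}
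\item[(a)] $X$ does not contain $\ell_\infty^n$'s uniformly.
\item[(b)] $S(X)$ is uniformly homeomorphic to $S(L_1(\mu))$ for some probability space $(\Omega,\Sigma,\mu)$.
\end{itemize}
\end{thm}

We shall also recover Theorems 2.2 and 2.3 of \cite{C}.

\begin{thm}\label{quant}
Let $X$ and $Y$ be separable infinite dimensional Banach lattices.
\begin{itemize}
\item[(i)] If $X$ is $q$-concave and $Y$ is $q'$-concave, $q,q'<\infty$, there is a bijection $F:S(X)\to S(Y)$ such that $F$ and $F^{-1}$ are H\"older, with exponents and constants depending only on $q$, $q'$, $M_q(X)$ and $M_{q'}(Y)$.
\item[(ii)] If $X$ and $Y$ are uniformly convex and uniformly smooth, there is a uniform homeomorphism $F:S(X)\to S(Y)$ such that each of $F$ and $F^{-1}$ has a modulus of continuity determined by the modulus of smoothness of its domain space and the modulus of convexity of its target space.
\end{itemize}
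\end{thm}

In the next three statements $X$ is a function lattice with $M_q(X)=1$, where $2\le q<\infty$. For $x\in S(X)$ choose any $x^*\in S(X^*)$ with $x^*(x)=1$, and put
\[
Gx=|x^*|\,x .
\]
Since $1=\int x^*x\le\int|x^*||x|\le1$, we have $Gx\in S(L_1(\mu))$.

\begin{lem}\label{key}
Let $x\in S(X)$. For every $b\in L_\infty(\mu)$,
\begin{equation}\label{sandwich}
\int|b|\,|Gx|\le\|bx\|\le\Big(\int|b|^q\,|Gx|\Big)^{1/q}.
\end{equation}
Consequently, if $\|a\|_\infty\le1$ and $0<t\le1/q$, then
\begin{equation}\label{taylor}
1+t\int a\,Gx\le\big\|\,|x|+tax\,\big\|\le1+t\int a\,Gx+qt^2 .
\end{equation}
\end{lem}

\begin{proof}
The left inequality in (\ref{sandwich}) is $\int|x^*||bx|\le\|bx\|$. For small $\tau>0$ let $c=(1-\tau|b|^q)^{1/q}$, so that $|\tau^{1/q}bx|^q+|cx|^q=|x|^q$, and $c=1-\tau|b|^q/q+O(\tau^2)$ uniformly. By $q$-concavity and the left inequality,
\[
\tau\|bx\|^q\le1-\|cx\|^q\le1-\Big(\int c\,|Gx|\Big)^q=\tau\int|b|^q|Gx|+O(\tau^2).
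\]
Dividing by $\tau$ and letting $\tau\to0$ gives the right inequality.

For (\ref{taylor}), apply (\ref{sandwich}) to $b=1+r$, where $r=ta\sgn x$. Then $b>0$, $|bx|=|x|+tax$ and $r|Gx|=ta\,Gx$, which gives the lower bound. The upper bound follows from $b^q\le e^{qr}\le1+qr+q^2t^2$ and $(1+qu)^{1/q}\le1+u$.
\end{proof}

\begin{prop}\label{holder}
$Gx$ does not depend on the choice of $x^*$, and for $x,y\in S(X)$,
\[
\|Gx-Gy\|_1\le3\sqrt{q\,\|x-y\|},\qquad
\|x-y\|\le2\,\|Gx-Gy\|_1^{1/q}.
\]
\end{prop}

\begin{proof}
Let $\varepsilon=\|x-y\|$ and $a=\sgn(Gx-Gy)$. For $0<t\le 1/q$ the vectors $|x|+tax$ and $|y|+tay$ are at distance at most $2\varepsilon$, so (\ref{taylor}) gives
\begin{equation}\label{forward}
t\,\|Gx-Gy\|_1\le2\varepsilon+qt^2 .
\end{equation}
This holds for any choices of $x^*$ and $y^*$. Taking $y=x$ and $t\to0$ shows that the choice is irrelevant. If $0<\varepsilon\le1/q$, then $t=\sqrt{\varepsilon/q}$ gives the first estimate. For $\varepsilon>1/q$ that estimate is trivial.

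For the second estimate put
\[
s=\frac{x-y}{|x|+|y|}\qquad(0/0=0),
\]
so that $|s|\le1$. Where $x\ne0$ we have $1-s\sgn x=(|y|+y\sgn x)/(|x|+|y|)$, and hence
\[
|x|\,(1-s\sgn x)^2\le\frac{4|x|\,|y|^2}{(|x|+|y|)^2}\le|y| .
\]
Thus $|x|-2sx+s^2|x|\le|y|$ everywhere. Multiply by $|x^*|$ and integrate. As $\int|x^*||y|\le1=\int|x^*||x|$, we get $\int s^2|Gx|\le2\int s\,Gx$. Exchanging $x$ and $y$ replaces $s$ by $-s$, so $\int s^2|Gy|\le-2\int s\,Gy$. Adding the two,
\begin{equation}\label{back}
\int s^2\,(|Gx|+|Gy|)\le2\,\|Gx-Gy\|_1 .
\end{equation}
Since $x-y=s|x|+s|y|$ and $|s|^q\le s^2$, it follows from (\ref{sandwich}) and (\ref{back}) that
\[
\|x-y\|^q\le2^{q-1}\big(\|sx\|^q+\|sy\|^q\big)\le2^q\,\|Gx-Gy\|_1 .\qedhere
\]
\end{proof}

\begin{prop}\label{onto}
$G$ maps $S(X)$ onto $S(L_1(\mu))$.
\end{prop}

\begin{proof}
The range of $G$ is closed, by Proposition~\ref{holder} and the completeness of $S(X)$. Also $G(\sigma x)=\sigma Gx$ for every measurable $\sigma:\Omega\to\{-1,1\}$, because $\sigma x^*$ norms $\sigma x$. So it suffices to approximate each bounded $g\ge0$ with $\int g=1$.

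Let $P$ be the set of $x\in S(X)$ with $\operatorname{ess\,inf}x>0$; it contains a constant function. On $P$ the entropy $E(x)=\int g\log x$ is finite, and $E(x)\le\int gx\le\|g\|_\infty$. Given $0<t\le1/q$, choose $x\in P$ with $E(x)\ge\sup_PE-t^2$, and put
\[
a=\sgn(g-Gx),\qquad y=\frac{(1+ta)x}{\|(1+ta)x\|}\in P .
\]
Using $\log(1+r)\ge r-r^2$ for $|r|\le1/2$, then $\log u\le u-1$ and (\ref{taylor}), we obtain
\begin{align*}
t^2\ge E(y)-E(x)&=\int g\log(1+ta)-\log\|x+tax\|\\
&\ge t\int ag-t^2-t\int a\,Gx-qt^2 .
\end{align*}
That is, $\|g-Gx\|_1\le(q+2)t$, and $t$ may be taken arbitrarily small.
\end{proof}

These three statements carry the implication (a)$\Rightarrow$(b). The next one, a form of Enflo's theorem, carries the converse.

\begin{prop}\label{enflo}
If a Banach space $X$ contains $\ell_\infty^n$'s uniformly, then $S(X)$ is not uniformly homeomorphic to a subset of a Hilbert space.
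\end{prop}

\begin{proof}
There is $K$ such that for every $n$ some real-linear $J:\mathbb C^n\to X$ satisfies $\|z\|_\infty\le\|Jz\|\le K\|z\|_\infty$. On the torus $\mathbb T^n\subset\mathbb C^n$ put $\varphi(z)=Jz/\|Jz\|$. By (\ref{radial}), $\varphi$ is $2K$-Lipschitz for $\|\cdot\|_\infty$. Let $z^{(j)}$ be $z$ with its $j$th coordinate negated. Looking at that coordinate, we see that $\|\varphi(z)-\varphi(z^{(j)})\|\ge2/K$.

Suppose $U$ is a uniform homeomorphism of $S(X)$ onto a subset of a Hilbert space, which we may take to be complex. Choose $c>0$ and then $0<\tau<1$, independent of $n$, so that
\begin{align*}
\|x-y\|\ge2/K&\ \Longrightarrow\ \|Ux-Uy\|\ge c,\\
\|x-y\|\le2K\tau&\ \Longrightarrow\ \|Ux-Uy\|\le c/2 .
\end{align*}
Let $f=U\circ\varphi$ and $\rho=(\sin\tau)/\tau<1$. Let $z$ be uniform on $\mathbb T^n$, and let $z'=(e^{i\eta_j}z_j)_{j\le n}$, where $\eta$ is uniform on $[-\tau,\tau]^n$ and independent of $z$. We claim that
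\begin{equation}\label{fourier}
\frac{1-\rho^n}{n}\sum_{j=1}^n\mathbb E\|f(z)-f(z^{(j)})\|^2\le2\,\mathbb E\|f(z)-f(z')\|^2 .
\end{equation}
By Parseval's identity it is enough to check this for a character $z^k$, $k\in\mathbb Z^n$. If $k$ has $d$ nonzero entries, the left side is at most $4(1-\rho^n)d/n$. The right side is
\[
4\Big(1-\prod_{k_j\ne0}\frac{\sin k_j\tau}{k_j\tau}\Big)\ge4(1-\rho^d)\ge4(1-\rho^n)\frac dn,
\]
because $|\sin k_j\tau|\le|k_j|\sin\tau$ and $d\mapsto1-\rho^d$ is concave. This proves (\ref{fourier}). Hence $(1-\rho^n)c^2\le c^2/2$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Rightarrow$(b). By (A) and (B) we may assume that $X$ is a function lattice with $M=M_q(X)<\infty$. We renorm it in the standard way (cf.\ \cite[1.d.8]{LT}), setting
\[
\tn{x}=\sup\Big(\sum_i\|a_ix\|^q\Big)^{1/q},
\]
the supremum being over finite families in $L_\infty(\mu)$ with $\sum_i|a_i|^q\le1$. This is a lattice norm, and $\|x\|\le\tn x\le M\|x\|$. If $z=(\sum_j|x_j|^q)^{1/q}$, then $x_j=b_jz$ for an admissible family $(b_j)$. Whenever each $(a_{ij})_i$ is admissible, so is $(a_{ij}b_j)_{i,j}$, and therefore $\sum_j\tn{x_j}^q\le\tn z^q$. So the new norm has $q$-concavity constant one, and by Propositions~\ref{holder} and~\ref{onto} its sphere is uniformly homeomorphic to $S(L_1(\mu))$. By (\ref{radial}), the radial bijection between the old and new spheres is $2M$-Lipschitz in both directions.

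(b)$\Rightarrow$(a). Propositions~\ref{holder} and~\ref{onto} apply to $L_2(\mu)$ with $q=2$. Hence (b) makes $S(X)$ uniformly homeomorphic to $S(L_2(\mu))$, and Proposition~\ref{enflo} gives (a).
\end{proof}

\begin{rmk}
For $X=L_q[0,1]$, $G$ is the Mazur map $x\mapsto|x|^q\sgn x$. Taking $x=1$ and $y=1-2\chi_A$ with $A$ small shows that the exponent $1/q$ in Proposition~\ref{holder} cannot be improved.
\end{rmk}

\begin{cor}[\cite{C}]\label{sep}
A separable infinite dimensional Banach lattice $X$ satisfies \textup{(a)} exactly when $S(X)$ is uniformly homeomorphic to $S(\ell_1)$.
\end{cor}

\begin{proof}
If a function lattice is separable and infinite dimensional, so is $L_1(\mu)$, in which it is densely and continuously embedded. Then $L_2(\mu)$ is isometric to $\ell_2$. The map $G$ of $L_2(\mu)$ therefore gives a bijection between $S(\ell_2)$ and $S(L_1(\mu))$ which is $\frac12$-H\"older in both directions, with absolute constants. So (a) implies that $S(X)$ is uniformly homeomorphic to $S(\ell_2)$, and the converse holds by Proposition~\ref{enflo}. The same argument applies to the $2$-concave lattice $\ell_1$, so $S(\ell_2)$ may be replaced by $S(\ell_1)$.
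\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
By (B), $X$ and $Y$ are function lattices. As just seen, the spheres of their $L_1$-spaces are bi-H\"older equivalent with absolute constants. So it suffices to control a homeomorphism $S(X)\to S(L_1(\mu))$ and its inverse, and likewise for $Y$. In case (i) this was done in the proof of Theorem~\ref{main}.

In case (ii) we keep the given norm, with its moduli of smoothness $\rho_X$ and of convexity $\delta_X$, and define $G$ as before. The left half of (\ref{sandwich}) and inequality (\ref{back}) did not use concavity, so they still hold. For $\|z\|\le t\le1/2$,
\[
1+x^*(z)\le\|x+z\|\le2+2\rho_X(t)-\|x-z\|\le1+x^*(z)+2\rho_X(t).
\]
Since $x^*x\ge0$, the choice $z=ta|x|$ gives (\ref{taylor}), and hence (\ref{forward}), for $t\le1/2$ with $2\rho_X(t)$ in place of $qt^2$. As $\rho_X(t)=o(t)$, taking $t=\sqrt\varepsilon/4$ gives a modulus of continuity for $G$ determined by $\rho_X$.

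Next, let $s$ be as in (\ref{back}). The vectors $x$ and $(1-|s|)x$ lie in the unit ball, and their midpoint has norm at least $1-\frac12\int|s||Gx|$. By the Cauchy--Schwarz inequality and (\ref{back}),
\[
\delta_X(\|sx\|)\le\frac12\int|s|\,|Gx|\le\|Gx-Gy\|_1^{1/2},
\]
and similarly for $sy$. Since $\|x-y\|\le\|sx\|+\|sy\|$, $G$ is injective and $G^{-1}$ has a modulus of continuity determined by $\delta_X$. In particular the range of $G$ is closed. The proof of Proposition~\ref{onto} now gives $\|g-Gx\|_1\le2t+2\rho_X(t)/t$, so $G$ is onto.
\end{proof}

\begin{thebibliography}{CHX}

\bibitem[BL]{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol.~1}, Amer. Math. Soc. Colloq. Publ. 48, 2000.

\bibitem[C]{C} F. Chaatit, On uniform homeomorphisms of the unit spheres of certain Banach lattices, \emph{Pacific J. Math.} 168 (1995), 11--31; arXiv:math/9207208.

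\bibitem[CHX]{CHX} Q. Cheng, W. He and B. Xiang, Sphere version of Banach--Kadec--Paley theorem, arXiv:2609.14641.

\bibitem[D]{D} M. Daher, Hom\'eomorphismes uniformes entre les sph\`eres unit\'e des espaces d'interpolation, \emph{Canad. Math. Bull.} 38 (1995), 286--294.

\bibitem[Ek]{Ek} I. Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem[En]{E} P. Enflo, On a problem of Smirnov, \emph{Ark. Mat.} 8 (1969), 107--109.

\bibitem[FF]{FF} G. Fantato and V. Ferenczi, Bi-H\"older maps between spheres of Banach spaces via complex interpolation of families, arXiv:2612.37423.

\bibitem[G]{G} T. A. Gillespie, Factorization in Banach function spaces, \emph{Indag. Math.} 43 (1981), 287--300.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II: Function Spaces}, Springer, 1979.

\bibitem[Lo]{Lo} G. Ya. Lozanovskii, On some Banach lattices, \emph{Siberian Math. J.} 10 (1969), 419--431.

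\bibitem[MN]{MN} M. Mendel and A. Naor, Metric cotype, \emph{Ann. of Math.} 168 (2008), 247--298; arXiv:math/0506201.

\bibitem[OS]{OS} E. Odell and Th. Schlumprecht, The distortion problem, \emph{Acta Math.} 173 (1994), 259--281; arXiv:math/9204213.

\bibitem[P]{P} G. Pisier, Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations, \emph{Math. Ann.} 276 (1986), 105--136.

\bibitem[Ra]{Ra} Y. Raynaud, Ultrapowers of K\"othe function spaces, \emph{Collect. Math.} 48 (1997), 733--742.

\bibitem[Re]{Re} S. Reisner, A factorization theorem in Banach lattices and its application to Lorentz spaces, \emph{Ann. Inst. Fourier} 31 (1981), no.~1, 239--255.

\end{thebibliography}

\end{document}
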